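\documentclass[a4paper,12pt]{article}
\title{A short proof of the Kim--Komeda theorem on double covers of genus four curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qed}{\hfill $\Box$\par\vskip3mm}
\newcommand{\pr}{\noindent{\it Proof.} }
\newcommand{\tH}{\tilde{H}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\NI}{\mathbb{N}_0}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\maketitle

\renewcommand{\abstractname}{}
\begin{abstract}
Kim and Komeda proved that a numerical semigroup of genus at least $12$ with exactly four even gaps is the Weierstrass semigroup of a ramification point on a double cover of a curve of genus $4$. We give a short self-contained proof. The odd elements of the semigroup are described by a divisor of degree $3$ on the base curve, which is either a non-effective divisor, a part of a canonical divisor, or a member of a pencil.

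\vspace{2mm}\noindent
{\bf 2020 Mathematics Subject Classification:} 14H55, 14H30, 14H45\\
{\bf Key words:} Weierstrass semigroup, Double covering, Canonical curve of genus $4$
\end{abstract}

\section{Introduction}

Let $\NI$ be the set of non-negative integers. A {\it numerical semigroup} is an additive submonoid $H$ of $\NI$ which omits only finitely many elements. These are the {\it gaps} of $H$, and their number $g(H)$ is its {\it genus}. We work over an algebraically closed field $k$ of characteristic $0$, and a {\it curve} is projective, non-singular and irreducible. If $P$ is a point of a curve $C$, the pole orders at $P$ of the non-zero functions regular on $C\setminus\{P\}$ form the {\it Weierstrass semigroup} $H(P)$, whose genus is that of $C$.

For a numerical semigroup $\tH$ we put $d_2(\tH)=\{h\in\NI\mid 2h\in\tH\}$. One says that $\tH$ is {\it of double covering type} if $\tH=H(\tP)$ for a ramification point $\tP$ of a double covering $\pi:\tC\to C$ of curves. In that case $d_2(\tH)=H(\pi(\tP))$, so these semigroups have been studied according to the genus of $d_2(\tH)$. In genus $2$, work of Oliveira and Pimentel \cite{OP} and of Komeda was completed by Harui, Komeda and Ohbuchi \cite{HKO}: every $\tH$ except $\la 3,5,7\ra$ is of double covering type. In genus $3$, Komeda \cite{K3} obtained all $\tH$ with $g(\tH)\geqq 9$. This paper gives a new proof of the result in genus $4$, which is due to Kim and Komeda \cite{KK}.

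\vskip3mm
{\bf Main Theorem.} {\it Every numerical semigroup $\tH$ with $g(d_2(\tH))=4$ and $g(\tH)\geqq 12$ is of double covering type.}
\vskip3mm

There are seven numerical semigroups of genus $4$. The proof in \cite{KK} takes the case $d_2(\tH)=\la 2,9\ra$ from work of Komeda and Ohbuchi. For the other six it lists the possible $\tH$, about sixty families in all, and realizes most of them one at a time. Small values of the least odd element of $\tH$ need separate arguments.

We measure the odd elements of $\tH$ from $2g(\tH)-9$ instead of from the least one. The problem is then to prescribe the multiplicities at $P$ in two residual linear systems $|D|$ and $|K-D|$ of degree $3$. All cases with $h^0(D)=1$ follow from one argument, valid in any genus, which splits a canonical divisor into two parts (Lemma \ref{split}). Apart from the trivial choices of $D$, there remain four types of pencils. No result of the papers above is assumed.

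Several ingredients are known. Lemma \ref{cover} is a form of the construction of Komeda and Ohbuchi \cite{KO} and Komeda \cite[Theorem 2.2]{K3}; see \cite{CPZ} for cyclic coverings. The description of the odd elements by a relative ideal of $d_2(\tH)$ is the numerical duplication of \cite{DS}. The set $W(D)$ below is the twisted Weierstrass sequence of \cite{P}. Normalizing the degree to $g-1$ and using $D$ and $K-D$ together is customary in the theory of theta functions (see \cite{BV}, \cite{N}); our sets $A$ and $B$ are the Frobenius coordinates of the associated partition. Pencils of degree $3$ and points chosen on canonical divisors already appear in many individual cases of \cite{KK}.

Section 2 contains the two lemmas which hold in any genus. In Section 3 we construct the base curves, and in Section 4 we prove the Main Theorem.

\section{General theory}

Let $(C,P)$ be a pointed curve of genus $g\geqq 1$ and $K$ a canonical divisor. For a divisor $D$, let $V(D)$ be the set of multiplicities of $P$ in the members of $|D|$. It has $h^0(D)$ elements. We also put
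$$W(D)=\{j\in\ZZ\mid h^0(D+jP)>h^0(D+(j-1)P)\},$$
and for finite subsets $A$ and $B$ of $\NI$ we put
$$E(A,B)=\{-a\mid a\in A\}\cup\{b+1\mid b\in\NI\setminus B\}.$$
For $a\geqq 0$ we have $-a\in W(D)$ if and only if $a\in V(D)$. By Riemann--Roch, $j\in W(D)$ if and only if $1-j\notin W(K-D)$. Hence
\begin{equation}\label{RR}
W(D)=E(V(D),V(K-D)).
\end{equation}
In particular, the set of gaps of $H(P)=W(0)$ is $V(K)+1$. For $X\subseteq\ZZ$ we write $2X=\{2x\mid x\in X\}$.

\begin{lemma}\label{cover}
Let $D$ be a divisor on $C$ and $n$ an odd integer with $n-2\deg D\geqq 2g+1$. Then there is a double covering $\tC\to C$ with a ramification point $\tP$ over $P$ such that
$$H(\tP)=2H(P)\cup(n+2W(D)).$$
\end{lemma}
\pr
The system $|nP-2D|$ is very ample, so it has a reduced member $R$ not containing $P$. Take $f\in k(C)$ with $(f)=R+2D-nP$. Since $f$ has odd order at $P$, the equation $z^2=f$ defines a double covering $\tC\to C$ with a ramification point $\tP$ over $P$.

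Write a function on $\tC$ as $u+vz$ with $u,v\in k(C)$. Applying the involution $z\mapsto -z$, we see that it is regular outside $\tP$ if and only if both $u$ and $vz$ are. The orders of non-zero $u$ and $vz$ at $\tP$ are even and odd respectively, so we may treat the two summands separately. The functions $u$ give $2H(P)$. For $v\neq 0$ we have
$$(v^2f)=2\bigl((v)+D\bigr)+R-nP.$$
As $R$ is reduced, $vz$ is regular outside $\tP$ if and only if $(v)+D$ is effective outside $P$. Let $-j$ be the coefficient of $P$ in $(v)+D$. For these $v$ the integer $j$ runs through $W(D)$, and the pole order of $vz$ at $\tP$ is $n+2j$.
\qed

Let $K_P$ be the unique member of $|K|$ with the largest multiplicity at $P$. We call $(C,P)$ {\it good} if $K_P$ is reduced outside $P$.

\begin{lemma}\label{split}
Let $(C,P)$ be good, and let $a,b\in\NI$ satisfy $h^0(aP)=h^0(bP)=1$ and $a+b+1\notin H(P)$. Then there is a divisor $D$ with $V(D)=\{a\}$ and $V(K-D)=\{b\}$.
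\end{lemma}
\pr
Since $a+b\in V(K)$, the system $|K-(a+b)P|$ is non-empty and its general member $R$ does not contain $P$. By Bertini's theorem $R$ is reduced outside the base points. It is also reduced at the base points, because the member $K_P-(a+b)P$ is.

Write $R=R_1+R_2$ with $R_1,R_2\geqq 0$, where $R_1$ is maximal subject to $h^0(aP+R_1)=1$. This is possible since $h^0(aP)=1$. We set $D=aP+R_1$, so that $K-D\sim bP+R_2$. For each point $Q$ of $R_2$, maximality gives $h^0(D+Q)=h^0(D)+1$. By Riemann--Roch, $Q$ is a base point of $|K-D|$. As $R_2$ is reduced, we get
$$h^0(K-D)=h^0(K-D-R_2)=h^0(bP)=1.$$
Thus $aP+R_1$ and $bP+R_2$ are the only members of $|D|$ and $|K-D|$.
\qed

\section{Pointed curves of genus four}

The sets of gaps of the seven numerical semigroups of genus $4$ are
\begin{equation}\label{list}
\{1,2,3,l\}\ \ (4\leqq l\leqq 7),\quad \{1,2,4,5\},\quad \{1,2,4,7\},\quad \{1,3,5,7\}.
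\end{equation}

\begin{lemma}\label{curves}
For each row of the following table there are a pointed curve $(C,P)$ of genus $4$ and a divisor $T$ with the indicated data. In rows {\rm (i)} and {\rm (ii)} we can take $(C,P)$ to be good.
$$
\begin{array}{c|l|c|c|l}
 & \mbox{\rm gaps of }H(P) & V(T) & V(K-T) & \\ \hline
\mathrm{(i)} & 1,\ 2,\ 3,\ e+1 & \{0,1\} & \{0,1\} & e=3,4,5,6\\
\mathrm{(ii)} & 1,\ 2,\ e+1,\ e+2 & \{0,e\} & \{0,1\} & e=2,3\\
\mathrm{(iii)} & 1,\ 2,\ e+1,\ 2e+1 & \{0,e\} & \{0,e\} & e=2,3\\
\mathrm{(iv)} & 1,\ 2,\ 3,\ 4 & \{1,2\} & \{0,1\} & \\
\mathrm{(v)} & 1,\ 3,\ 5,\ 7 & \{0,2\} & \{0,2\} &
\end{array}
$$
\end{lemma}
\pr
The first three rows come from one construction. Let $S\subset\mathbb{P}^3$ be a non-singular quadric in (i) and (ii), and a quadric cone of rank $3$ in (iii). Let $\Gamma\subset S$ be a non-singular conic in (i), and a line in (ii) and (iii). On $\Gamma$ take an effective divisor $Z$ of degree $3\deg\Gamma$ which has multiplicity $e$ at a point $P$, is reduced elsewhere, and avoids the vertex if there is one.

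Consider the cubic surfaces containing the scheme $Z$. Some of them cut exactly $Z$ on $\Gamma$, because cubics cut a complete system on a line or a conic. Those containing $\Gamma$ generate the ideal sheaf of $\Gamma$. Hence there is no base point outside $Z$, and at each point of $Z$ some member has a non-singular intersection with $S$. By Bertini's theorem a general member avoids the vertex and meets $S$ in a non-singular $C$ with $C\cap\Gamma=Z$.

As a complete intersection of a quadric and a cubic, $C$ is a canonical curve of genus $4$. The two rulings of $S$, which coincide on the cone, cut out complete base point free pencils $|T|$ and $|K-T|$ of degree $3$ (see \cite[IV, Examples 5.2.2 and 5.5.2]{H}). When $\Gamma$ is a line, we take $T=Z$. The curve $C$ has contact of order $e\geqq 2$ with $\Gamma$ at $P$, so it is transversal at $P$ to every line of $S$ through $P$ other than $\Gamma$. This gives $V(T)$ and $V(K-T)$. The set $V(K)$ contains $V(T)+V(K-T)$, and it contains $1$ because $K$ is very ample. In (i) it also contains $e$, because $Z$ is a plane section of $C$. In each row we have now found all four elements of $V(K)$, and hence the gaps.

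In (i) we have $K_P=Z$, so $(C,P)$ is good. In (ii) we have $K_P=Z+(C\cap\Gamma')$, where $\Gamma'$ is the second line of $S$ through $P$. Our cubics have no base point on $\Gamma'\setminus\{P\}$, so $C\cap\Gamma'$ is reduced outside $P$ by Bertini's theorem. Thus $(C,P)$ is again good.

For the last two rows let $C$ be hyperelliptic of genus $4$, with involution $\iota$, and let $T=P+\iota P+Q$ for a point $Q$. Then $K-T\sim P+\iota P+\iota Q$. By Clifford's theorem $|T|=g^1_2+Q$ and $|K-T|=g^1_2+\iota Q$. We obtain (iv) by taking $P\neq\iota P$ and $Q=P$, and (v) by taking $P=\iota P$ and $Q\neq P$.
\qed

\begin{corollary}\label{good}
Every numerical semigroup of genus $4$ is the Weierstrass semigroup of a good pointed curve.
\end{corollary}
\pr
All the sets in (\ref{list}) occur in Lemma \ref{curves}, and those not containing $7$ occur in row (i) or (ii). If $7$ is a gap, then $K_P=6P$ and $(C,P)$ is automatically good.
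\qed

\section{Numerical semigroups $\tH$ with $g(d_2(\tH))=4$}

\begin{proposition}\label{real}
Let $H$ be a numerical semigroup of genus $4$. Let $A$ and $B$ be finite subsets of $\NI$ of the same cardinality $r$ such that $E=E(A,B)$ satisfies $E+H\subseteq E$. Then there are a pointed curve $(C,P)$ and a divisor $D$ with $H(P)=H$ and $W(D)=E$.
\end{proposition}
\pr
By (\ref{RR}), the equality $W(D)=E$ means that $V(D)=A$ and $V(K-D)=B$. The set $E(B,A)=\{j\in\ZZ\mid 1-j\notin E\}$ is also stable under addition of $H$. We may therefore interchange $A$ and $B$, replacing $D$ by $K-D$. For $a\in A$ and $b\in B$ we have $-a\in E$ and $b+1\notin E$, so
\begin{equation}\label{gaps}
A+B+1\ \mbox{ consists of gaps of }H.
\end{equation}

Let $r=0$. Take $(C,P)$ from Corollary \ref{good}. The divisor classes of degree $3$ form a variety of dimension $4$, and the effective ones a subvariety of dimension at most $3$. For a general $D$ of degree $3$ we get $h^0(K-D)=h^0(D)=0$, as required.

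Let $r=1$, say $A=\{a\}$ and $B=\{b\}$. Since $-a$ is the only non-positive element of $E$, none of $1,\ldots,a$ lies in $H$. By symmetry the same holds for $1,\ldots,b$. In view of (\ref{gaps}), Lemma \ref{split} applies to the pointed curve of Corollary \ref{good} and gives $D$.

Let $r\geqq 2$, and assume first that $a=\max(A\cup B)\geqq 3$, say with $a\in A$. Then $H\subseteq E+a\subseteq\NI$, and the complement of $E+a$ in $\NI$ has $(a+1-\#A)+\#B=a+1\geqq 4$ elements. Hence $E+a=H$, and we can take $D=aP$ on the pointed curve of Corollary \ref{good}.

It remains to treat $r\geqq 2$ with $A,B\subseteq\{0,1,2\}$. If one of the two sets contained $\{1,2\}$ and the other contained $2$, then $A+B+1$ would contain $3$, $4$ and $5$, contrary to (\ref{list}) and (\ref{gaps}). Up to symmetry this leaves four pairs, for which (\ref{list}) and (\ref{gaps}) allow only the following semigroups.
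$$
\begin{array}{c|c|l|l|l}
A & B & A+B+1 & \mbox{gaps of }H & \mbox{row}\\ \hline
\{0,1\} & \{0,1\} & 1,2,3 & 1,2,3,l & \mathrm{(i)},\ e=l-1\\
\{0,2\} & \{0,1\} & 1,2,3,4 & 1,2,3,4 & \mathrm{(ii)},\ e=2\\
\{1,2\} & \{0,1\} & 2,3,4 & 1,2,3,4 & \mathrm{(iv)}\\
\{0,2\} & \{0,2\} & 1,3,5 & 1,2,3,5 & \mathrm{(iii)},\ e=2\\
 & & & \mbox{or }1,3,5,7 & \mathrm{(v)}
\end{array}
$$
In each case we take $(C,P)$ and $D=T$ from the indicated row of Lemma \ref{curves}.
\qed

\noindent{\it Proof of the Main Theorem.}
We set $H=d_2(\tH)$, $n=2g(\tH)-9$ and $E=\{j\in\ZZ\mid n+2j\in\tH\}$. Then $\tH=2H\cup(n+2E)$ and $E+H\subseteq E$. Moreover, $E=E(A,B)$ for the finite sets
$$A=\{a\in\NI\mid n-2a\in\tH\},\qquad B=\{b\in\NI\mid n+2+2b\notin\tH\}.$$
The semigroup $\tH$ has $4$ even gaps, $(n+1)/2-\#A$ odd gaps not exceeding $n$, and $\#B$ odd gaps larger than $n$. Since $g(\tH)=4+(n+1)/2$, we get $\#A=\#B$.

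By Proposition \ref{real} there are $(C,P)$ and $D$ with $H(P)=H$ and $W(D)=E$. From $h^0(D)=\#A=\#B=h^0(K-D)$ and Riemann--Roch we obtain $\deg D=3$. Hence
$$n-2\deg D=2g(\tH)-15\geqq 9.$$
Lemma \ref{cover} now gives a double covering of $C$ with a ramification point $\tP$ such that $H(\tP)=2H\cup(n+2E)=\tH$.
\qed

\end{document}
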